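\documentclass{article}
\usepackage{times,amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tw}{\textup{tw}}
\newcommand{\ltw}{\textup{ltw}}
\newcommand{\CC}{\textup{C}}
\newcommand{\LL}{\textup{L}}
\newcommand{\FF}{\textup{F}}
\newcommand{\claim}[1]{\medskip\noindent\textit{Claim #1.}\ }
\newcommand{\cproof}{\smallskip\noindent\textit{Proof:}\ }

\begin{document}
\title{\large\bf The limits of linear time for first-order properties\\ of structures of bounded local tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frick and Grohe showed that first-order properties can be decided in time $O(n^{1+\varepsilon})$ on every class of bounded local tree-width. They asked whether time linear in the size of the input suffices. We show that it does not, unless triangles in graphs of valence $\sqrt n$ can be detected in truly subquadratic time. Under the same assumption, no fixed subpolynomial overhead suffices for all such classes. Hence their bound, and that of Grohe, Kreutzer, and Siebertz for nowhere dense classes, are best possible.

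We also prove two unconditional results. For subgraph-closed classes of bounded local tree-width, the tree covers that would yield a linear time algorithm exist exactly when the class has bounded expansion. They always exist, and can be computed in linear time, if the local tree-width grows like $2^{O(r/\log^2 r)}$. For every superexponential growth bound they may fail to exist.
\end{abstract}

\section{Introduction}
An algorithmic meta-theorem gives one running time for all problems definable in some logic. In the best cases this running time is linear. Courcelle \cite{cou90} achieved this for monadic second-order logic and bounded tree-width, and Seese \cite{see96} for first-order logic and bounded valence.

Frick and Grohe \cite{fg01} considered classes of \emph{bounded local tree-width}, in which the tree-width of a neighborhood is bounded in terms of its radius. On every such class they decide first-order properties in time $O(n^{1+\varepsilon})$, for each $\varepsilon>0$. They obtain time $O(n)$ if the class is \emph{locally tree-decomposable}, which means that its members can be covered efficiently by pieces of bounded tree-width. In general $O(n)$ is impossible for a simple reason: the input may have more than linearly many edges. So they asked for an algorithm that is linear in the size $\|G\|$ of the input, and proposed to look for tree covers of size $O(\|G\|)$.

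Their other questions have since been answered. Gaifman normal forms can be non-elementarily large \cite{dgks07}, and a non-elementary dependence on the formula is unavoidable even on trees unless $\textup{FPT}=\textup{AW}[*]$ \cite{fg04} (see also \cite{gpsst26}). The range of tractability has grown as well. Linear time is known for classes of bounded expansion \cite{dkt13}, time $O(n^{1+\varepsilon})$ for nowhere dense classes \cite{gks17}, and time $O(n^{3+\varepsilon})$ for monadically dependent classes \cite{dmt26}. Classes of bounded local tree-width are nowhere dense but need not have bounded expansion. They thus lie in the gap between the first two results, and to our knowledge the linear time question has remained open.

We answer it under the following assumption from fine-grained complexity. It is used in this form by Abboud, Bringmann, Khoury, and Zamir \cite{abkz22}, and it is a version of a conjecture of Abboud and Vassilevska Williams \cite{av14}.

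\begin{hypothesis}[Strong Triangle Conjecture]\label{hyp}
There is no $\varepsilon>0$ for which a randomized algorithm decides in time $O(n^{2-\varepsilon})$ whether an $n$-vertex graph of valence at most $\sqrt n$ contains a triangle.
\end{hypothesis}

Exhaustive search takes time $O(n^2)$ on such graphs. The algorithm of Alon, Yuster, and Zwick \cite{ayz97} does no better, even if the exponent of matrix multiplication is $2$.

\begin{theorem}\label{theo:main}
Assume Hypothesis \ref{hyp}, and let $g\ge1$ be a function with $g(N)=N^{o(1)}$. Then there is a subgraph-closed class $\CC$ of bounded local tree-width such that no randomized algorithm decides in time $O(\|G\|\cdot g(\|G\|))$ whether a graph $G\in\CC$ contains a triangle.
\end{theorem}

The case $g=1$ answers the question of Frick and Grohe in the negative. The general case says that the factor $n^\varepsilon$ in \cite{fg01,gks17} cannot be replaced, for all classes at once, by a polylogarithmic factor, by $2^{\sqrt{\log n}}$, or by any other fixed subpolynomial function.

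Nothing here is special to triangles. For conjunctive queries over binary relations, bounded local tree-width does not add a single query to those that take linear time on all databases.

\begin{corollary}\label{cor:cq}
Assume Hypothesis \ref{hyp}. A Boolean conjunctive query over relations of arity at most $2$ can be evaluated in linear time on every class of bounded local tree-width if, and only if, the Gaifman graph of its core is a forest.
\end{corollary}

Our other results need no assumption. The first determines how far the method of tree covers reaches. It shows that covers of size $O(\|G\|)$ give nothing beyond covers of size $O(n)$.

\begin{theorem}\label{theo:covers}
For a subgraph-closed class $\CC$ of bounded local tree-width the following are equivalent.
\begin{enumerate}
\item $\CC$ is locally tree-decomposable.
\item For every $r$ there is a $w$ such that every $G\in\CC$ has an $(r,w)$-tree cover of size $O(\|G\|)$.
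\item $\CC$ has bounded expansion.
\end{enumerate}
\end{theorem}

The second places the boundary close to exponential growth. For a non-decreasing function $f\ge1$, let $\LL(f)$ be the class of all graphs whose neighborhoods of radius $r$ have tree-width at most $f(r)$, for every $r$.

\begin{theorem}\label{theo:growth}
Let $f\ge 1$ be non-decreasing.
\begin{enumerate}
\item If
\begin{equation}\label{eq:sum}
\sum_{j\ge0}2^{-j}\log f(2^j)<\infty,
\end{equation}
then $\LL(f)$ is locally tree-decomposable. Hence every first-order property of structures with Gaifman graph in $\LL(f)$ can be decided in time $O(n)$.
\item If $\limsup_{r\to\infty}f(r)^{1/r}=\infty$, then $\LL(f)$ satisfies none of the conditions of Theorem \ref{theo:covers}.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:sum} holds, for example, if $f(r)=2^{O(r/\log^2r)}$. Part (1) requires neither closure under minors nor a covering algorithm supplied with the class.

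These results fall short of a complete classification in two ways. Theorem \ref{theo:main} is conditional; we prove no unconditional lower bound on running time. Theorem \ref{theo:growth} leaves a range of growth rates undecided, and this range includes $f(r)=c^r$.

The closest earlier work is the \emph{short cycle removal} technique of \cite{abkz22}, developed further in \cite{abf23,jx23}. We take its two steps from \cite{abkz22}: dense pieces are removed by matrix multiplication, and the rest is split at random. That technique bounds the \emph{number} of short cycles in the resulting instances. A bound on their number does not suffice here, because a few short cycles in one place can make the local tree-width large. Moreover, we need a bound on the tree-width that does not depend on the radius. Our contribution is a condition on every single vertex which can be enforced in subquadratic time. It guarantees that in every instance, every neighborhood of a prescribed radius becomes a forest after deleting fewer than $1000$ vertices. A diagonalization then yields one hard class.

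The proof of Theorem \ref{theo:growth} alternates ball growing in the manner of Awerbuch and Peleg \cite{ap90} with separator arguments. Separators have been used in a similar way to bound expansion by Dvo\v r\'ak and Norin \cite{dn16}. The covers in Theorem \ref{theo:covers} are those of \cite{gks17}.

\section{Preliminaries}
Graphs are finite, undirected and simple. We write $|G|$ for the number of vertices of $G$ and put $\|G\|:=|G|+|E(G)|$. The \emph{density} of $G$ is $|E(G)|/|G|$, and its \emph{valence} is its maximum degree. By $N(v)$ we denote the set of neighbors of $v$, and by $N_r(v)$ the set of vertices at distance at most $r$ from $v$. The subgraph induced by $X$ is $G[X]$. Logarithms are to base $2$, except for $\ln$.

The \emph{local tree-width} of $G$ is the function
\[
\ltw^G(r):=\max_{v}\tw(G[N_r(v)]).
\]
A class has \emph{bounded local tree-width} if it is contained in some $\LL(f)$. Tree-width does not increase under taking minors, and in particular $\LL(f)$ is closed under subgraphs. A graph of tree-width at most $w$ has density at most $w$. We apply all these notions to relational structures through their Gaifman graphs.

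\begin{definition}[\cite{fg01}]
An \emph{$(r,w)$-tree cover} of $G$ is a family $\mathcal T$ of vertex sets such that each $N_r(v)$ lies in some member of $\mathcal T$, and each member induces a graph of tree-width at most $w$. Its \emph{size} is $\sum_{T\in\mathcal T}|T|$.

A class is \emph{locally tree-decomposable} if for every $r$ there is a $w$ such that an $(r,w)$-tree cover of size $O(|G|)$ of a member $G$ can be computed in time $O(|G|)$. The constants may depend on $r$.
\end{definition}

\begin{theorem}[Frick and Grohe \cite{fg01}]\label{theo:fg}
On a locally tree-decomposable class, every first-order property can be decided in time linear in the number of elements.
\end{theorem}

An \emph{$s$-subdivision} of $H$ arises by replacing the edges of $H$ by internally disjoint paths of length at most $s$. A class $\CC$ has \emph{bounded expansion} if for every $s$ there is a bound on the density of the graphs that have an $s$-subdivision occurring as a subgraph of a member of $\CC$. This is one of the standard equivalent definitions \cite{no12}.

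Given a linear order of the vertices of $G$, let $X_r(v)$ be the set of vertices that can be reached from $v$ by a path of length at most $r$ on which $v$ is the smallest vertex.

\begin{theorem}[Zhu \cite{zhu09}, Dvo\v r\'ak \cite{dvo13}]\label{theo:wcol}
Let $\CC$ have bounded expansion and let $r\ge1$. There are a constant $c$ and a linear time algorithm that orders the vertices of a given $G\in\CC$ so that each vertex lies in at most $c$ of the sets $X_r(v)$.
\end{theorem}

Our machine model is the word RAM with words of logarithmic length. Randomized algorithms have worst-case time bounds and err with probability at most $1/3$.

\section{Tree covers}

\begin{proof}[Proof of Theorem \ref{theo:covers}]
Let $\CC\subseteq\LL(f)$. Clearly (1) implies (2).

\smallskip
To derive (1) from (3), note first that $\|G\|=O(|G|)$ for $G\in\CC$. Order $G$ by Theorem \ref{theo:wcol}, applied with radius $2r$, and let $\mathcal T$ consist of the sets $X_{2r}(v)$. This family has size $O(|G|)$. Since $X_{2r}(v)\subseteq N_{2r}(v)$, its members have tree-width at most $f(2r)$. If $v$ is the smallest vertex of $N_r(u)$, then $N_r(u)\subseteq X_{2r}(v)$. So $\mathcal T$ is an $(r,f(2r))$-tree cover.

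To compute it, go through the vertices $v$ in increasing order. Run a breadth-first search of depth $2r$ from $v$, and then delete $v$. The search only inspects edges of $G[X_{2r}(v)]$, and there are at most $f(2r)\cdot|X_{2r}(v)|$ of these. The total time is $O(|G|)$.

\smallskip
Now suppose that (2) holds and (3) fails. Then there is an $s$ such that, for every integer $d\ge1$, the class $\CC$ contains an $s$-subdivision $G$ of a non-empty graph $H$ with $|E(H)|\ge d|H|$. As $\CC$ is closed under subgraphs, we may take $H$ minimal with this property. Then $|E(H)|=d|H|$, and all degrees in $H$ exceed $d$. In particular,
\begin{equation}\label{eq:size}
\|G\|\le 3sd\,|H|.
\end{equation}
Put $r:=2s$, let $w\ge1$ be given by (2), and let $\mathcal T$ be any $(r,w)$-tree cover of $G$. Assign each vertex of $H$ to a member of $\mathcal T$ that contains its $r$-neighborhood in $G$.

Fix $T\in\mathcal T$, and let $K_0$ be the set of vertices assigned to $T$. For $i=0,1$, let $K_{i+1}$ consist of $K_i$ and its neighbors in $H$. Let $H_T$ be the graph on $K_2$ formed by the edges of $H$ that have an end in $K_1$. The paths replacing these edges lie in $T$. Hence $H_T$ is a minor of $G[T]$ and has tree-width at most $w$.

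For $i=0,1$, at least $d|K_i|/2$ edges of $H_T$ meet $K_i$, and all of them lie inside $K_{i+1}$. Thus $d|K_i|/2\le w|K_{i+1}|$, which gives $|T|\ge|K_2|\ge(d/2w)^2|K_0|$. Summing over $T$ and using \eqref{eq:size}, we see that $\mathcal T$ has size at least
\[
\Big(\frac d{2w}\Big)^2|H|\ \ge\ \frac{d}{12sw^2}\,\|G\|.
\]
Since $d$ is arbitrary and $s,w$ are fixed, this contradicts (2).
\end{proof}

\section{The growth of local tree-width}
We need two ways of passing to a subgraph while losing little density. The first makes the radius small, and the second the number of vertices.

\begin{lemma}\label{lem:radius}
Let $r\ge1$, and suppose that all subgraphs of $G$ of radius at most $r$ have density at most $\theta$. Then $G$ has density at most $|G|^{1/r}\theta$.
\end{lemma}

\begin{proof}
Put $\lambda:=|G|^{1/r}$ and pick a vertex $v$. There is an $i<r$ with $|N_{i+1}(v)|\le\lambda|N_i(v)|$, for otherwise $|N_r(v)|>|G|$. The edges meeting $N_i(v)$ lie inside $N_{i+1}(v)$, so there are at most $\theta\lambda|N_i(v)|$ of them. Delete $N_i(v)$ and repeat in the remaining graph, with the same $\lambda$. Altogether we delete at most $\theta\lambda|G|$ edges.
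\end{proof}

\begin{lemma}\label{lem:size}
Let $r\ge1$ and $\tw(G)\le w$. Suppose that all subgraphs of $G$ with at most $(2r+3)(w+1)$ vertices have density at most $\theta$. Then $G$ has density at most $(1+1/r)\theta$.
\end{lemma}

\begin{proof}
We use induction on $|G|$, and may assume that $|G|>(2r+3)(w+1)$. Take a rooted tree-decomposition of width at most $w$ in which each node has at most two children. For a node $x$, let $V_x$ be the union of the blocks at $x$ and its descendants, and let $U_x$ be $V_x$ without the block at $x$.

Choose $x$ as far from the root as possible with $|U_x|\ge r(w+1)$; the root itself satisfies this inequality. Each child $y$ of $x$ has $|V_y|\le(r+1)(w+1)$, so $|V_x|\le(2r+3)(w+1)$. All edges meeting $U_x$ lie inside $V_x$. Their number is therefore at most
\[
\theta|V_x|\le\theta(|U_x|+w+1)\le\theta(1+1/r)|U_x|.
\]
Now apply the induction hypothesis to $G-U_x$.
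\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:growth}]
(1) We first bound the density of the graphs in $\LL(f)$. Let $\theta_r$ be the supremum of the densities of the members of radius at most $r$. Then $\theta_1\le f(1)$. A member of radius at most $2r$ has tree-width at most $f(2r)$, so Lemmas \ref{lem:size} and \ref{lem:radius} give
\[
\theta_{2r}\le\Big(1+\frac1r\Big)\Big((2r+3)(f(2r)+1)\Big)^{1/r}\,\theta_r .
\]
By \eqref{eq:sum}, the product of these factors over $r=1,2,4,\ldots$ converges. Hence the $\theta_r$ are bounded. Every component of a graph has finite radius, so $\LL(f)$ has bounded density.

Now suppose that an $s$-subdivision of $H$ belongs to $\LL(f)$. An $r$-neighborhood in $H$ is a minor of an $s(r+1)$-neighborhood in the subdivision. Hence $H\in\LL(f')$, where $f'(r):=f(s(r+1))$. If $2^a\ge2s$, then $f'(2^j)\le f(2^{j+a})$, so $f'$ satisfies \eqref{eq:sum} too. Thus the density of $H$ is bounded in terms of $f$ and $s$. This shows that $\LL(f)$ has bounded expansion, and Theorems \ref{theo:covers} and \ref{theo:fg} apply.

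\smallskip
(2) Let $d\ge3$, and choose $r\ge2$ with $f(r)\ge d^{3r}$. By a theorem of Erd\H os and Sachs \cite{es63}, there is a $d$-regular graph of girth at least $2r$ with at most $4d^{2r}\le d^{3r}$ vertices. Its neighborhoods of radius less than $r$ are trees, and all its other neighborhoods have at most $f(r)$ vertices. So it belongs to $\LL(f)$. As $d$ is arbitrary, $\LL(f)$ does not have bounded expansion.
\end{proof}

\section{Removing dense pieces}\label{sec:clean}
We turn to the lower bound. In this section and the next, $G$ has $n$ vertices and valence at most $D:=\sqrt n$. By adding isolated vertices we may assume that $D$ is an integer, and we assume that $n$ exceeds a suitable absolute constant. We put
\[
h:=D^{0.98}.
\]

\begin{definition}
A pair of distinct vertices is \emph{heavy} if they have at least $h$ common neighbors. The graph is \emph{clean} if every vertex lies in at most $h$ heavy pairs.
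\end{definition}

\begin{lemma}\label{lem:clean}
There is a randomized algorithm that runs in time $O(n^{1.995})$ and, with probability at least $1-1/n$, does one of two things. Either it correctly reports that $G$ contains a triangle, or it returns a clean spanning subgraph of $G$ that contains all triangles of $G$.
\end{lemma}

\begin{proof}
Put $\pi:=(200\ln n)/h$. The algorithm is shown in Figure \ref{fig:clean}. All neighborhoods in it refer to the current graph. It deletes only edges that lie in no triangle, so all triangles are preserved.

\begin{figure}[ht]
\begin{center}
\fbox{\parbox{12cm}{
\textbf{Input:} Graph $G$ of valence at most $D$

\smallskip
\begin{tabular}{rl}
\textit{1.}&\textbf{for all} vertices $u$ \textbf{do}\\
\textit{2.}&\quad put each neighbor of $u$ into $X$ independently with probability $\pi$\\
\textit{3.}&\quad $T:=\{x\ne u\mid |N(x)\cap X|\ge150\ln n\}$\\
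\textit{4.}&\quad \textbf{if} $|T|>h$ \textbf{then}\\
\textit{5.}&\qquad $S:=N(u)\cup T$\\
\textit{6.}&\qquad \textbf{if} an edge of $G[S]$ lies in a triangle \textbf{then} report this and halt\\
\textit{7.}&\qquad delete all edges of $G[S]$ from $G$
\end{tabular}

\smallskip
\textbf{Output:} $G$
}}
\end{center}
\caption{Making a graph clean}\label{fig:clean}
\end{figure}

\claim{1} With probability at least $1-1/n$, the following statements hold in every iteration.
\begin{enumerate}
\item[(a)] $|X|\le2\pi D$.
\item[(b)] $T$ contains every vertex that forms a heavy pair with $u$.
\item[(c)] Every vertex of $T$ has at least $h/2$ common neighbors with $u$.
\end{enumerate}

\cproof If $x$ has at least $h$ common neighbors with $u$, then $|N(x)\cap X|$ has expectation at least $200\ln n$. By the Chernoff bound, $x\notin T$ with probability at most $n^{-6}$. If $x$ has fewer than $h/2$ common neighbors with $u$, the expectation is at most $100\ln n$, and $x\in T$ with probability at most $n^{-8}$. Similarly, (a) fails with probability at most $n^{-8}$, because $\pi D\ge200\ln n$. A union bound over $u$ and $x$ proves the claim.

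\medskip
From now on we assume that (a)--(c) always hold. A run that exceeds the time bound derived below is stopped.

\claim{2} The output is clean.

\cproof Consider the iteration for $u$. If $|T|\le h$, then by (b) the vertex $u$ lies in at most $h$ heavy pairs. Otherwise Line 7 removes all edges between $N(u)$ and $T$, and by (b) the vertex $u$ then lies in no heavy pair. Later deletions create no heavy pairs.

\claim{3} Lines 5--7 are executed $O(D^{1.04})$ times, and each time $|S|\le3D^{1.02}$.

\cproof At most $D^2$ paths of length two start at $u$. So (c) yields $|T|\le2D^2/h=2D^{1.02}$, which bounds $|S|$. If $|T|>h$, then by (c) the graph $G[S]$ has at least $|T|\cdot h/4>h^2/4$ edges. All of them are deleted unless the algorithm halts. Initially there are at most $D^3/2$ edges, and $D^3/h^2=D^{1.04}$.

\claim{4} Lines 5--7 can be executed in time $O(D^{2.95})$.

\cproof By scanning the adjacency lists of the vertices of $S$, we build the adjacency matrix of $G[S]$ and all non-empty sets $N(x)\cap S$. This takes time $O(D^{2.04})$, and so does Line 7. Put $k_x:=|N(x)\cap S|$, so that $\sum_xk_x\le3D^{2.02}$. We must decide whether some $N(x)\cap S$ contains an edge.

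For the vertices $x$ with $k_x\le D^{0.92}$ we test all pairs in $N(x)\cap S$. This takes time $O(D^{0.92}\sum_xk_x)=O(D^{2.94})$.

There are at most $3D^{1.1}$ other vertices. Let $M$ be the matrix that records their adjacencies to $S$, with rows indexed by $S$. It suffices to compute $MM^{\top}$ and inspect its entries at the edges of $G[S]$. This product splits into $O(D^{0.08})$ products of square matrices of dimension $O(D^{1.02})$. With Strassen's algorithm \cite{str69} they take time $O(D^{0.08+1.02\cdot2.81})=O(D^{2.95})$.

\medskip
By (a), Lines 2--4 take time $O(\pi D^2)=O(D^{1.02}\log n)$ for each $u$, since $T$ can be found by scanning the adjacency lists of the vertices of $X$. The total time is therefore
\[
O(D^{3.02}\log n+D^{1.04}\cdot D^{2.95})=O(D^{3.99})=O(n^{1.995}).\qedhere
\]
\end{proof}

\section{The main reduction}
For $R\ge1$, let $\FF_R$ be the class of all graphs $H$ with $\ltw^H(R)\le1000$. The next lemma is the heart of the argument. Its bound on the tree-width is the same for all $R$, and it holds for all neighborhoods simultaneously.

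\begin{lemma}\label{lem:sample}
Let $G$ be clean, let $1\le R\le\log n$, and put $\delta:=1/(300R)$. Let $U$ contain each vertex of $G$ independently with probability $p\le D^{\delta-1}$. Then $G[U]\in\FF_R$ with probability at least $1-n^{-3}$.
\end{lemma}

\begin{proof}
Put $t:=1000$. Throughout the proof, heavy pairs are those of $G$.

Let $z\in U$, and let $B$ be the $R$-neighborhood of $z$ in $G[U]$. Fix a breadth-first search tree of $G[B]$ rooted at $z$, and order $B$ by the time of discovery. We call $x\in B$ \emph{special} if
\begin{enumerate}
\item[(a)] $x$ forms a heavy pair with an earlier vertex $y$ of $B$, or
\item[(b)] $x$ has two earlier neighbors $y\ne y'$ in $B$ that do not form a heavy pair.
\end{enumerate}
We call $y$, or $y$ and $y'$, the \emph{witnesses} of $x$.

\claim{1} The vertices of $B$ that are not special induce a forest.

\cproof Suppose they contain a cycle. Let $x$ be its latest vertex, and let $y,y'$ be the neighbors of $x$ on it. As $x$ is not special, the pair $y,y'$ is heavy. But then the later one of $y$ and $y'$ is special by (a), a contradiction.

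\medskip
If $B$ has fewer than $t$ special vertices, Claim 1 gives $\tw(G[B])\le t$. It thus suffices to show that, with the stated probability, no choice of $z$ leads to $t$ special vertices.

A \emph{pattern} is a rooted tree of depth at most $R$ with marked nodes $x_i,y_i,y_i'$ and a type (a) or (b) for each $i\in\{1,\ldots,t\}$. The nodes $x_1,\ldots,x_t$ must be distinct, but other marks may coincide. We require that every leaf is marked. We also require that there is an order of the nodes in which each node comes after its parent and each $x_i$ comes after $y_i$ and $y_i'$. A pattern has at most $3tR+1$ nodes.

A \emph{copy} of a pattern is an injective map of its nodes into $G$ with the following properties, where we identify nodes with their images.
\begin{itemize}
\item Edges of the tree are mapped to edges.
\item If $i$ has type (a), then $x_i,y_i$ is a heavy pair.
\item If $i$ has type (b), then $y_i$ and $y_i'$ are distinct neighbors of $x_i$ and do not form a heavy pair.
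\end{itemize}
Suppose $B$ has $t$ special vertices. Take these vertices, their witnesses, and the paths from all of them to $z$ in the search tree, putting $y_i':=y_i$ in case (a). The result is a copy of a pattern inside $U$.

\claim{2} For each pattern, the expected number of copies inside $U$ is at most $n^{-4}$.

\cproof Let the pattern have $s$ nodes, and choose their images in an order as in the definition. The root comes first and is none of the $x_i$. It has at most $n$ possible images.

The image of $x_i$ can be chosen in at most $h$ ways. In type (a) this holds because $G$ is clean. In type (b) it holds because $y_i$ and $y_i'$ have fewer than $h$ common neighbors. Every other node is adjacent to its parent and has at most $D$ possible images.

So there are at most $nD^{s-1}(h/D)^t$ copies, and each lies inside $U$ with probability $p^s$. Since $pD\le D^\delta$ and $s-1\le3tR$, the expected number is at most
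\[
n\,(pD)^{s-1}D^{-t/50}\ \le\ n\,D^{3tR\delta-t/50}\ =\ n\,D^{-t/100}\ =\ n^{-4}.
\]

\medskip
A pattern can be built by adding its $3t$ marks one at a time. Each mark is placed at the end of a new path, of length between $0$ and $R$, that is attached to an existing node. Hence, up to isomorphism, there are at most $2^t\big((3tR+1)(R+1)\big)^{3t}$ patterns. As $t$ is a constant and $R\le\log n$, this is at most $n$ for large $n$. The lemma now follows from Claim 2.
\end{proof}

\begin{theorem}\label{theo:red}
There is a randomized algorithm that is given an $n$-vertex graph $G$ of valence at most $\sqrt n$ and an integer $1\le R\le\log n$, and runs in time
\[
O\big(n^{1.995}+n^{2-1/(600R)}\big).
\]
With probability at least $0.9$, it either correctly decides whether $G$ contains a triangle, or it outputs subgraphs $H_1,\ldots,H_k\in\FF_R$ of $G$ such that
\begin{enumerate}
\item every triangle of $G$ lies in some $H_i$, and
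\item $\sum_i\|H_i\|=O(n^{2-1/(600R)})$.
\end{enumerate}
The hidden constants are absolute.
\end{theorem}

\begin{proof}
Inputs of bounded size are solved directly. By Lemma \ref{lem:clean} we may assume that $G$ is clean. Put $\delta:=1/(300R)$ and $P:=\lceil3D^{1-\delta}\rceil$, and color the vertices independently and uniformly with $P$ colors. For every set of three colors, output the subgraph induced by the vertices of these colors. Then (1) is clear.

Each of these subgraphs contains each vertex independently with probability $p=3/P\le D^{\delta-1}$. There are at most $P^3=O(n^{1.5})$ of them. By Lemma \ref{lem:sample}, they all belong to $\FF_R$ with probability $1-O(n^{-1.5})$.

Their expected total size is at most
\[
\binom P3\Big(np+\frac{nD}2\,p^2\Big)=O(nP^2+nDP)=O(nD^{2-\delta})=O\big(n^{2-1/(600R)}\big).
\]
By Markov's inequality, the total size is at most $20$ times this bound with probability at least $0.95$. If it is larger, we stop.

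To construct the subgraphs, we first sort the vertices by color and the edges by their pair of colors. Each subgraph is then assembled in time linear in its size, plus a constant. The number $P^3=O(nP^2)$ is also within the time bound.
\end{proof}

\begin{corollary}\label{cor:fixed}
Assume Hypothesis \ref{hyp}, and let $R\ge1$. Then no randomized algorithm detects triangles in graphs $H\in\FF_R$ in time $O(\|H\|^{1+1/(1200R)})$.
\end{corollary}

\begin{proof}
Suppose there is such an algorithm. Apply Theorem \ref{theo:red}, run the algorithm $O(\log n)$ times on each $H_i$, and take majorities. We stop the computation if it exceeds the bound below, which can only happen if the reduction fails. The answer is correct with probability at least $0.8$. Since $\|H_i\|\le\|G\|=O(n^{1.5})$, the running time is
\[
O\big(n^{1.995}+n^{2-1/(600R)}\cdot n^{1/(800R)}\log n\big).
\]
This contradicts Hypothesis \ref{hyp}.
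\end{proof}

The class $\FF_R$ does not have bounded local tree-width, because its neighborhoods of larger radius are unrestricted. Nor can we simply intersect the classes $\FF_R$, as that leaves only graphs of bounded tree-width. We therefore choose finitely many hard graphs at each radius.

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $(\mathbb A_i,c_i)_{i\ge1}$ enumerate all pairs of a randomized algorithm and a positive integer. For all $i$ and $R$ we have $c_iNg(N)=O(N^{1+1/(1200R)})$. So by Corollary \ref{cor:fixed} there is a graph $H_i\in\FF_i$ on which $\mathbb A_i$ either errs with probability greater than $1/3$, or can take more than $c_i\|H_i\|\,g(\|H_i\|)$ steps.

Let $\CC$ be the class of all subgraphs of $H_1,H_2,\ldots$ By construction, no algorithm detects triangles on $\CC$ in time $O(\|G\|\,g(\|G\|))$.

It remains to bound the local tree-width. For $i\ge r$ we have $\ltw^{H_i}(r)\le\ltw^{H_i}(i)\le1000$. Hence $\CC\subseteq\LL(f)$ for
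\[
f(r):=\max\{1000,|H_1|,\ldots,|H_{r}|\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cq}]
We identify a query with its canonical structure. A query is equivalent to its core $Q$, and every endomorphism of $Q$ is an automorphism \cite{cm77}. If the Gaifman graph of $Q$ is a forest, then the algorithm of Yannakakis \cite{yan81} evaluates $Q$ in linear time on all structures.

Otherwise we adapt the usual reduction from triangle detection (compare \cite{bdg07}). Let $K$ be a component of $Q$ whose Gaifman graph has a cycle. Partition $K$ into three connected, pairwise adjacent parts, by cutting the cycle into three arcs and extending them.

For a graph $H$, let $\mathcal A_H$ be the disjoint union of $Q-K$ and the following structure on $K\times V(H)$. The element $(x,v)$ satisfies the same unary relations as $x$. The pair $((x,v),(y,u))$ lies in a binary relation if $(x,y)$ lies in this relation in $Q$ and, in addition,
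\begin{itemize}
\item $x$ and $y$ lie in the same part and $v=u$, or
\item $x$ and $y$ lie in different parts and $vu\in E(H)$.
\end{itemize}

A triangle of $H$ clearly gives a homomorphism $Q\to\mathcal A_H$. Conversely, take such a homomorphism. Its composition with the projection $\mathcal A_H\to Q$ is an automorphism of $Q$. After composing with the inverse of this automorphism, we may assume that each $x\in K$ is mapped to an element $(x,v_x)$. Then $v_x$ is constant on each part, and the three values form a triangle of $H$.

The structure $\mathcal A_H$ can be built in time $O(\|H\|)$. Each of its $r$-neighborhoods lies in $Q-K$ or in a set $K\times N_r(v)$, and so has tree-width at most $|Q|\,(\ltw^H(r)+1)$. Let $H$ range over the class that Theorem \ref{theo:main} provides for $g=1$. The structures $\mathcal A_H$ then form a class of bounded local tree-width on which $Q$ cannot be evaluated in linear time.
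\end{proof}

\section{Concluding remarks}

\paragraph{Explicit classes.}
The class in Theorem \ref{theo:main} comes from a diagonalization. However, Theorem \ref{theo:red} allows $R$ to grow with $n$, and so it also applies to explicit classes. Fix $k>1$ and put $f(r):=1000\cdot2^{\lceil r^k\rceil}$. For $R:=\lceil(\log n)^{1/k}\rceil$ we have $f(R)\ge n$, so every graph in $\FF_R$ with at most $n$ vertices belongs to $\LL(f)$. A linear time algorithm for triangles on $\LL(f)$ would therefore detect triangles in all graphs of valence $\sqrt n$ in time
\[
n^2\big/2^{\Omega((\log n)^{1-1/k})}.
\]
For $k<1$, on the other hand, the class $\LL(f)$ is covered by Theorem \ref{theo:growth}(1).

\paragraph{The number of edges.}
The lower bound is not caused by a superlinear number of edges. Replace every edge of every graph in the hard class by a path of length two. This keeps the local tree-width bounded and changes the size by a constant factor. The resulting graphs have density less than $2$, and they contain a $6$-cycle exactly if the original graph contains a triangle. Under Hypothesis \ref{hyp} there is thus a class of bounded local tree-width and bounded density with a first-order property that cannot be decided in time $O(n)$.

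\paragraph{Further research.}
Does $\LL(f)$ have bounded expansion whenever $f(r)=2^{O(r)}$? By Theorem \ref{theo:growth}(2), a positive answer would locate the boundary of local tree-decomposability exactly. Our proof of part (1) loses a constant factor whenever the radius is halved, so it cannot decide this case.

It would also be desirable to weaken Hypothesis \ref{hyp}. Our reduction gains only a factor $n^{1/(600R)}$ over exhaustive search, and so it needs the hypothesis at its full exponent. We do not know whether Theorem \ref{theo:main} follows from the assumption that triangles in arbitrary graphs cannot be detected in almost linear time.

\end{document}
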